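\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Nu}{\mathrm{Nu}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}
\title{On the Maximal Heat Transport of Thermal Convection\\ under a Strong Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much heat can cross a fluid layer in which convection is inhibited by a strong vertical magnetic field. Let $R$ and $Q$ be the Rayleigh and Chandrasekhar numbers, and let the thermal diffusivity be sufficiently small compared with the viscosity and the resistivity. For $1\ll R/Q\leqslant Q^{1/100}$ we prove that the supremum of the Nusselt number over all weak solutions of the three-dimensional magnetic Boussinesq equations is
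$$(2/\pi^2+o(1))\,(R/Q)\log (R/Q),$$
both for rigid and for stress-free plates. The upper bound rests on an adjoint Hartmann problem and on a weighted inequality at the critical Hardy constant. It remains valid until it meets the classical law $R^{1/3}$, and it fixes the temperature profile of every nearly optimal flow. The lower bound is given by steady narrow rolls, which we construct for every Prandtl number. Thus the exponent, the logarithm and the constant are all sharp, and in this regime no turbulent flow carries more heat, to leading order, than steady rolls.
\end{abstract}
\begin{keyword}
Inhibition effect; Magnetic Rayleigh--B\'enard problem; Nusselt number; Sharp bound; Steady convection
\end{keyword}
\end{frontmatter}

\section{Introduction}

A layer of fluid heated from below overturns once buoyancy exceeds what viscosity and heat conduction can absorb. From then on it carries more heat than conduction alone would. If the fluid conducts electricity, a vertical magnetic field opposes the motion. This inhibition raises two questions: when does convection set in, and how much heat gets through afterwards? The second question is the one posed by the darkness of sunspots, and heat flux is the quantity that experiments measure.

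The first question has a long history. The linear theory is due to Thompson \cite{Th} and Chandrasekhar \cite{Ch}, and it was confirmed in the laboratory by Nakagawa \cite{Na}. Galdi \cite{Ga} proved that the field stabilizes the rest state of the nonlinear equations with positive resistivity. F.~Jiang and S.~Jiang \cite{JJ} proved this for zero resistivity, and also showed that a weak field fails to stabilize it. These theorems concern a neighborhood of the rest state. The aim of this paper is to answer the second question, which involves all solutions, far above the onset of convection.

In a horizontally periodic layer of height $h$, the three-dimensional magnetic Boussinesq equations are
\begin{equation}\label{dim}
\begin{cases}
v_t+v\cdot\nabla v+\nabla \Pi=\nu\Delta v+M\cdot\nabla M+g\alpha\Theta e_3,\\
\Theta_t+v\cdot\nabla\Theta=\kappa\Delta\Theta,\\
M_t+v\cdot\nabla M=M\cdot\nabla v+\sigma\Delta M,\\
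\dv v=\dv M=0 .
\end{cases}
\end{equation}
Here $v$, $\Theta$ and $\Pi$ are the velocity, the temperature and the total pressure, and $M$ is the magnetic field in units of Alfv\'en speed. The positive constants $\nu$, $\kappa$, $\sigma$, $\alpha$ and $g$ are the viscosity, the thermal diffusivity, the resistivity, the expansion coefficient and gravity. The lower plate is hotter than the upper one by $\varpi h$, and the impressed field is $\bar Me_3$. We put
$$
R=\frac{g\alpha\varpi h^4}{\nu\kappa},\qquad Q=\frac{\bar M^2h^2}{\nu\sigma},\qquad P=\frac\nu\kappa,\qquad \zeta=\frac\sigma\kappa,\qquad r=\frac RQ .
$$
For $\zeta\geqslant1$ and large $Q$, Chandrasekhar's theory places the onset of convection at $r\approx\pi^2$. The Nusselt number $\Nu$ is the mean heat flux divided by its conductive value $\kappa\varpi$.

We next recall what is known about $\Nu$ for $r>\pi^2$. The marginal stability argument of Malkus \cite{Ma} suggests $\Nu\sim r$, see Bhattacharjee, Das and Banerjee \cite{BDB}. Experiments \cite{CCS} and simulations \cite{Yan,BZ} show a roughly similar growth in strong fields. Matthews \cite{Mat} and Julien, Knobloch and Tobias \cite{JKT} derived by formal asymptotics an ordinary differential equation for narrow convection cells, whose solutions give $\Nu\sim r\log r$. On the other hand, AlRefae and Calkins \cite{AC} observe boundary layers of thickness $Q^{-1/6}$ in simulations, and suggest that no regime of heat transport independent of $Q$ exists. We know of no proof that the narrow cells correspond to solutions of \eqref{dim}, and of no rigorous bound of order $r\log r$ for general solutions.

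Without a magnetic field, rigorous upper bounds go back to Howard \cite{Ho} and Doering and Constantin \cite{DC}. For infinite Prandtl number and rigid plates, $\Nu\lesssim R^{1/3}$ up to logarithmic factors \cite{DOR,OS}. Bounds of this kind persist when $P$ exceeds a power of $R$ \cite{Wa,CNO}; see \cite{DJLW} for recent progress with stress-free plates. These bounds are not known to be attained. Computations indicate that suitably chosen steady rolls carry more heat than turbulence \cite{WGD}.

In this paper we show that under a strong field the two sides meet. Let $\Nu_{\max}$ be the supremum of $\Nu$ over all weak solutions. If $1\ll r\leqslant Q^{1/100}$ and $P,\zeta\geqslant Q^{2/3}$, then
\begin{equation}\label{law}
\Nu_{\max}=\frac2{\pi^2}\,\frac RQ\log\frac RQ\,\left(1+O\left(\frac{\log\log r}{\log r}\right)\right),
\end{equation}
see Theorem \ref{thm:law}. In physical units the maximal flux is therefore
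$$\kappa\varpi\,\Nu_{\max}\approx\frac2{\pi^2}\,\frac{g\alpha\varpi^2h^2}{\bar M^2}\,\sigma\log r .$$
Apart from the logarithm, it is proportional to the resistivity and independent of $\nu$ and $\kappa$. We are not aware of an earlier result in Rayleigh--B\'enard convection that identifies the maximal heat transport far above onset together with its constant.

Two limitations should be stated at once. First, the sharp upper bound needs a large Prandtl number. For arbitrary $P>0$, which includes liquid metals, we prove only that $r\log r\lesssim\Nu_{\max}\lesssim e^{2\sqrt r}$ when $Q$ and then $\zeta$ are large. This still shows that $\Nu$ cannot grow with $Q$ at fixed $r$ in the quasi-static model. Second, nothing is claimed for $\sigma\lesssim\kappa$, and in particular for the non-resistive case of \cite{JJ}.

The paper proceeds as follows. Section \ref{s2} gives the dimensionless problem, the results and the ideas of their proofs. The upper bounds are proved in Section \ref{s3}, and the steady rolls are constructed in Section \ref{s4}.

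\section{Main results}\label{s2}

\subsection{Reformulation}

We measure length by $h$ and time by $h^2/\kappa$, and write $z=x_3$. We set $v=\kappa u/h$ and $M=\bar M(e_3+b/\zeta)$. The temperature is normalized to be $T=1-z+\theta$, with $T=1$ on the lower plate and $T=0$ on the upper one. Then \eqref{dim} becomes
\begin{equation}\label{MB}
\begin{cases}
P^{-1}(u_t+u\cdot\nabla u)+\nabla\Pi=\Delta u+Q(\partial_3b+\zeta^{-1}b\cdot\nabla b)+R\theta e_3,\\
\zeta^{-1}(b_t+u\cdot\nabla b-b\cdot\nabla u)=\Delta b+\partial_3u,\\
\theta_t=\dv(\nabla\theta-uT),\\
\dv u=\dv b=0
\end{cases}
\end{equation}
in $\Omega=(\mathbb R/2\pi L_1\mathbb Z)\times(\mathbb R/2\pi L_2\mathbb Z)\times(0,1)$. The subscript $\h$ marks horizontal components. On $\partial\Omega$ the temperature is prescribed, the field is vertical, and the plates are either both rigid or both stress-free:
\begin{equation}\label{BC}
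\theta=0,\qquad b_\h=0,\qquad\text{and either}\quad u=0\quad\text{or}\quad (u_3,\partial_3u_\h)=0 .
\end{equation}
All results hold for both choices. The mean of $b_3$ is zero, since the vertical flux is that of the impressed field. In the stress-free case the mean of $u_\h$ is conserved, and a Galilean transformation makes it zero.

We call \eqref{MB}--\eqref{BC} the \emph{MB problem}. We allow $P,\zeta\in(0,\infty]$, with $1/\infty=0$. The value $\zeta=\infty$ is the quasi-static approximation, and $P=\infty$ is the model of infinite Prandtl number.

\subsection{Simplified notations}

(1) The symbol $\int$ without a domain denotes the average over $\Omega$, and $\|\cdot\|$ is the corresponding $L^2$ norm. The norm $\|\cdot\|_{-1}$ of $H^{-1}$ is dual to the norm $\|\nabla\cdot\|$ of $H^1_0$. Constants denoted by $C$, or implied by $\lesssim$ and $O(\cdot)$, depend only on $L_1$ and $L_2$. Throughout, $Q\geqslant1$ and $r\geqslant 1$. For large $r$ we put
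$$
\mathcal N=\frac2{\pi^2}\,r\log r,\qquad \omega=\frac{\log\log r}{\log r},\qquad
G(z)=\frac{\mathcal N}{1+\pi^2\mathcal N^2\min\{z,1-z\}^2}.
$$

(2) The space $\mathcal V$ consists of the divergence-free $v\in H^1$ with $v|_{\partial\Omega}=0$ in the rigid case, and with $v_3|_{\partial\Omega}=0$ and $\int v_\h=0$ in the stress-free case. The space $\mathcal W$ consists of the divergence-free $c\in H^1$ with $c_\h|_{\partial\Omega}=0$ and $\int c_3=0$. Poincar\'e's inequality holds in both spaces. Since $\partial_3v=\curl(v\times e_3)$, integration by parts gives, for $v\in\mathcal V$ and $b,c\in\mathcal W$,
\begin{equation}\label{ibp}
\begin{gathered}
\int\nabla b:\nabla c=\int\curl b\cdot\curl c,\\
\int\partial_3v\cdot c=-\int\partial_3c\cdot v=\int(v\times e_3)\cdot\curl c .
\end{gathered}
\end{equation}

(3) Solutions are understood in the sense of Leray and Hopf.

\begin{defn}
A \emph{weak solution} is a triple $(u,b,\theta)\in L^2_{\rm loc}([0,\infty);\mathcal V\times\mathcal W\times H_0^1)$ with the following properties. The temperature satisfies $0\leqslant T\leqslant1$, and \eqref{MB}$_3$ holds in $H^{-1}$. The fields $P^{-1/2}u$ and $\zeta^{-1/2}b$ are weakly continuous in $L^2$. For all $(v,c)\in H^1_{\rm loc}([0,\infty);\mathcal V\times\mathcal W)$, in the sense of distributions in $t$,
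\begin{align}
&\frac1P\left(\frac{\dd}{\dd t}\int u\cdot v-\int u\cdot v_t+\int (u\cdot\nabla u)\cdot v\right)+\int\nabla u:\nabla v\nonumber\\
&\qquad=Q\int(\partial_3b+\zeta^{-1}b\cdot\nabla b)\cdot v+R\int\theta v_3,\label{wu}\\
&\frac1\zeta\left(\frac{\dd}{\dd t}\int b\cdot c-\int b\cdot c_t+\int(u\cdot\nabla b-b\cdot\nabla u)\cdot c\right)+\int\nabla b:\nabla c\nonumber\\
&\qquad=\int\partial_3u\cdot c .\label{wb}
\end{align}
Finally, $\mathcal E=\|u\|^2/2P+Q\|b\|^2/2\zeta$ satisfies, for all $t>0$,
\begin{equation}\label{en}
\mathcal E(t)+\int_0^t(\|\nabla u\|^2+Q\|\nabla b\|^2)\leqslant\mathcal E(0)+R\int_0^t\!\!\int u_3\theta .
\end{equation}
\end{defn}

The bound on $T$ is the maximum principle for an initial temperature lying between the plate temperatures. There is no restriction on the size of $u$ and $b$. Weak solutions are produced by the usual Galerkin scheme (cf.\ \cite{ST}) with the heat equation solved exactly; we shall not need this fact.

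(4) The Nusselt number of a weak solution is
$$\Nu=1+\limsup_{t\to\infty}\frac1t\int_0^t\!\!\int u_3\theta ,$$
and $\Nu_{\max}$ is its supremum over all weak solutions with the given parameters. We fix times $t_n\to\infty$ along which the upper limit is attained, and write $\av f=\lim t_n^{-1}\int_0^{t_n}f\,\dd t$. Each proof involves finitely many such averages, all of them bounded, so they converge after passing to a subsequence.

\subsection{Upper bounds}

Our first result limits the heat flux of every flow.

\begin{thm}\label{thm:up}
There are constants $r_0$ and $C$ with the following property. If
\begin{equation}\label{hyp1}
r\geqslant r_0,\qquad Q\geqslant r^2\log^3r,\qquad \min\{P,\zeta\}\geqslant r^4Q^{5/8},
\end{equation}
then every weak solution of the MB problem satisfies
\begin{equation}\label{up}
\Nu+\av{\|\partial_3T+G\|^2}\leqslant(1+C\omega)\,\mathcal N .
\end{equation}
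\end{thm}

\begin{rem}
The second condition in \eqref{hyp1} is equivalent to $r\log r\leqslant R^{1/3}$. So the bound holds all the way to the point where it reaches the non-magnetic scaling $R^{1/3}$ of Malkus.
\end{rem}

\begin{rem}
We have $\|G\|^2\sim\mathcal N/2$. Hence, by \eqref{up}, any solution with $\Nu\sim\mathcal N$ has $\partial_3T$ close to $-G$ in relative mean square. Its thermal boundary layer thus has the profile $T\approx1-\pi^{-1}\arctan(\pi\mathcal Nz)$.
\end{rem}

A weaker bound, again in terms of $r$ alone, holds for all Prandtl numbers.

\begin{thm}\label{thm:allP}
There is a constant $C$ such that, if $\zeta\geqslant Cre^{4\sqrt r}Q^{5/8}$, then for every $P\in(0,\infty]$ every weak solution satisfies $\Nu\leqslant e^{2\sqrt r+2}$.
\end{thm}

Let us describe the idea. The mean heat flux is the same at every height, so it may be averaged against any weight $\rho(z)$. This is the background method of \cite{DC}. It requires an estimate of $\av{\int\rho u_3\theta}$ by the thermal dissipation.

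We first test \eqref{wu} and \eqref{wb} with the solution of a linear Hartmann problem forced by $\rho\theta$. This is a use of auxiliary functionals in the sense of \cite{TGD}, and it is akin to Galdi's coupling of temperature and field \cite{Ga}. Because $\theta$ is bounded, all the cubic terms are controlled by the dissipation. So $u_3$ can be replaced on average by the linear response to $\theta$, although the weak solution need not be regular.

For each horizontal wave number this response solves, up to viscous terms, $-W''=r\vartheta$. With a positive weight, Hardy's inequality then gives Theorem \ref{thm:allP}. To do better we give the weight a negative tail of order $1/z$, a device introduced by Doering, Otto and Reznikoff \cite{DOR} for the Stokes operator. For $-\partial_z^2$ the tail $1/z$ lies exactly at the critical Hardy constant. Its regularization $\arctan(sz)/z$ leaves a positive remainder which is a multiple of $G^2|W|^2$ near the plate. This is why no constant is lost.

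\subsection{Lower bound and the sharp law}

We now turn to solutions which attain the bound.

\begin{thm}\label{thm:low}
There are constants $r_0$ and $C$ with the following property. If
\begin{equation}\label{hyp2}
r\geqslant r_0,\qquad \varkappa:=Q^{-1/4}+P^{-1}Q^{-1/8}+\zeta^{-1}\leqslant r^{-20},
\end{equation}
then the MB problem has a steady weak solution with $|\Nu-\mathcal N|\leqslant C\omega\mathcal N$. It is independent of $x_2$, and it is $2\pi/k$-periodic in $x_1$ for some $k\in[Q^{1/4},2Q^{1/4}]$.
\end{thm}

The leading term of this solution is the narrow cell of \cite{Mat,JKT}. Equation \eqref{ode} below, and the formal prediction $\Nu\sim r\log r$, are due to these authors. The limit is singular, since the highest vertical derivatives disappear from all three equations. We therefore solve the heat and induction equations exactly for a given stream function, and then apply a fixed point theorem in the energy space. Taking $k\sim Q^{1/4}$, rather than the onset value $k\sim Q^{1/6}$, lets viscosity damp the higher horizontal harmonics uniformly in $Q$.

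The two bounds together give \eqref{law}.

\begin{thm}\label{thm:law}
There are constants $r_0$ and $C$ such that, if $r_0\leqslant r\leqslant Q^{1/100}$ and $\min\{P,\zeta\}\geqslant Q^{2/3}$, then
$$|\Nu_{\max}-\mathcal N|\leqslant C\omega\mathcal N .$$
The same estimate holds for the supremum of $\Nu$ over steady two-dimensional solutions.
\end{thm}

\begin{proof}
We have $r^4Q^{5/8}\leqslant Q^{0.665}\leqslant Q^{2/3}$ and $\varkappa\leqslant3Q^{-1/4}\leqslant3r^{-25}$. So \eqref{hyp1} and \eqref{hyp2} hold for large $r$, and Theorems \ref{thm:up} and \ref{thm:low} apply.
\end{proof}

We have not tried to optimize the exponents $1/100$ and $2/3$.

\section{Proof for the upper bounds}\label{s3}

In this section $(u,b,\theta)$ is a weak solution. Note that $|\theta|\leqslant1$.

\subsection{Averaged identities}

Since $R\int u_3\theta\leqslant R\|\nabla u\|$, it follows from \eqref{en} that $\mathcal E(t)$ and the time integral of the dissipation are bounded by a multiple of $1+t$. In particular $\Nu<\infty$. By \eqref{MB}$_3$,
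\begin{equation}\label{tht}
\|\theta_t\|_{-1}\leqslant\|\nabla\theta\|+\|u\| .
\end{equation}
Hence \eqref{MB}$_3$ may be tested with $\theta$, which gives $\frac12\frac{\dd}{\dd t}\|\theta\|^2+\|\nabla\theta\|^2=\int u_3\theta$. Averaging this identity and \eqref{en}, we obtain
\begin{equation}\label{bal}
\av{\|\nabla T\|^2}=1+\av{\|\nabla\theta\|^2}=\Nu,\qquad \av{\|\nabla u\|^2+Q\|\nabla b\|^2}\leqslant R\,\Nu .
\end{equation}
Consequently
\begin{equation}\label{D}
\av{\mathcal D}\leqslant2r\,\Nu,\qquad\text{where}\quad\mathcal D:=\|\nabla\theta\|^2+Q^{-1}\|\nabla u\|^2+\|\nabla b\|^2 .
\end{equation}

Let $\rho=\rho(z)$ be Lipschitz, with $m=\int\rho$. We test \eqref{MB}$_3$ with $\int_0^z(\rho-m)\,\dd z'\in H^1_0$ and get $\av{\int(\rho-m)(u_3T-\partial_3T)}=0$. The horizontal mean of $u_3$ vanishes, so
\begin{equation}\label{flux}
m\,\Nu=\av{\int\rho u_3\theta}-\av{\int\rho\,\partial_3T}.
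\end{equation}

\subsection{Estimates for the Hartmann problem}

Let $\mathcal V_{\rm p}\subset\mathcal V$ be the closed subspace of poloidal fields. In terms of horizontal Fourier coefficients it is defined by
$$\hat v(0,z)=0,\qquad \hat v_\h(k,z)=\mathrm ik|k|^{-2}\partial_z\hat v_3(k,z)\quad(k\neq0).$$
We introduce the scalar product
$$\mathfrak a(u,v)=\int\nabla u:\nabla v+Q\int u_\h\cdot v_\h .$$
Every $v\in\mathcal V$ is the sum of a poloidal field and a field $v'$ with $v'_3=0$ and $k\cdot\hat v'_\h=0$. The latter is $\mathfrak a$-orthogonal to $\mathcal V_{\rm p}$. Hence for $f\in H^{-1}$ there is a unique $Sf\in\mathcal V_{\rm p}$ such that
\begin{equation}\label{S}
\mathfrak a(Sf,v)=\int fv_3\qquad\text{for all }v\in\mathcal V .
\end{equation}

For $v\in\mathcal V_{\rm p}$, the field $v\times e_3$ is horizontal and divergence-free, and its horizontal mean is zero. Let $\mathbf A$ be the solution of $-\Delta\mathbf A=v\times e_3$ with zero mean and $\partial_3\mathbf A|_{\partial\Omega}=0$. Then $\mathbf A$ is horizontal and divergence-free too. So $\Lambda v:=\curl\mathbf A$ satisfies
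\begin{equation}\label{Lam}
\Lambda v\in\mathcal W,\qquad\curl\Lambda v=v\times e_3,\qquad\|\nabla\Lambda v\|=\|v_\h\| .
\end{equation}
The operators $S$ and $\Lambda$ act on each horizontal Fourier mode separately.

\begin{lem}\label{lem:S}
Let $V=Sf$ and $H=\Lambda V$. Then, for $u\in\mathcal V$ and $b\in\mathcal W$,
\begin{align}
&\|V\|_{L^3}\lesssim Q^{-3/8}\|f\|,&&\|H\|_{L^3}\lesssim Q^{-7/8}\|f\|,\label{L3}\\
&\Big|\int u\cdot V\Big|\lesssim Q^{-1/2}\|\nabla u\|\|f\|_{-1},&&\Big|\int b\cdot H\Big|\lesssim Q^{-1}\|\nabla b\|\|f\|_{-1}.\label{neg}
\end{align}
\end{lem}

\begin{proof}
Since $V_3=-\dv_\h\int_0^zV_\h\,\dd z'$, we have
\begin{equation}\label{V3}
\int\phi V_3=\int\Big(\nabla_\h\phi\cdot\int_0^zV_\h\,\dd z'\Big),\qquad\Big|\int\phi V_3\Big|\leqslant\|\nabla_\h\phi\|\|V_\h\|
\end{equation}
for $\phi\in H^1$. Taking $\phi=V_3$ gives $\|V\|^2\leqslant\|V_\h\|^2+\|\nabla V\|\|V_\h\|\lesssim Q^{-1/2}\mathfrak a(V,V)$. Together with $\mathfrak a(V,V)\leqslant\|f\|\|V\|$, this yields
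$$\|V\|\lesssim Q^{-1/2}\|f\|,\qquad\|\nabla V\|\lesssim Q^{-1/4}\|f\|,\qquad\|\nabla H\|=\|V_\h\|\lesssim Q^{-3/4}\|f\| .$$
Similarly, $\mathfrak a(V,V)\leqslant\|f\|_{-1}\|\nabla V\|$ gives $\|V_\h\|\leqslant Q^{-1/2}\|f\|_{-1}$. The first estimate in \eqref{neg} follows from this and \eqref{V3} with $\phi=u_3$.

Now consider a single mode $k\neq0$. For it we have
$$\|V_3\|\leqslant\|\partial_3V_3\|=|k|\|V_\h\|,\quad\|\nabla V_3\|\leqslant(1+|k|)|k|\|V_\h\|,\quad\|H\|\leqslant\|V_\h\|/|k| .$$
Since $Q\|V_\h\|^2\leqslant\mathfrak a(V,V)\leqslant\min\{\|f\|\|V_3\|,\|f\|_{-1}\|\nabla V_3\|\}$, we get
$$\|H\|\leqslant Q^{-1}\|f\|,\qquad\|H\|\leqslant Q^{-1}(1+|k|)\|f\|_{-1}.$$
Summing over the modes, we obtain $\|H\|\leqslant Q^{-1}\|f\|$ in general, and also the second estimate in \eqref{neg}. Finally, \eqref{L3} follows from $\|\cdot\|_{L^3}^2\lesssim\|\cdot\|\|\nabla\cdot\|$.
\end{proof}

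\subsection{Removal of the inertial and inductive terms}

\begin{pro}\label{pro:red}
Let $\Gamma=\|\rho\|_{W^{1,\infty}(0,1)}$, $V=S(\rho\theta)$ and $H=\Lambda V$. Then
\begin{align}
\av{\int\rho u_3\theta}&=\av{\int\nabla u:\nabla V+Q\int\nabla b:\nabla H}+O\big(\Gamma rQ^{5/8}\zeta^{-1}\big)\Nu,\label{red1}\\
\av{\int\rho u_3\theta}&=R\av{\int\rho\theta(S\theta)_3}+O\big(\Gamma rQ^{5/8}(P^{-1}+\zeta^{-1})\big)\Nu .\label{red2}
\end{align}
\end{pro}

\begin{proof}
We have $\|\rho\theta\|\leqslant\Gamma$, and $\|\rho\theta_t\|_{-1}\lesssim\Gamma Q^{1/2}\mathcal D^{1/2}$ by \eqref{tht}. Thus $(V,H)$ belongs to $H^1_{\rm loc}([0,\infty);\mathcal V\times\mathcal W)$ and is bounded in time. So it is admissible in \eqref{wu} and \eqref{wb}. The functions $P^{-1}\int u\cdot V$ and $\zeta^{-1}\int b\cdot H$ grow at most like $\sqrt t$, so their time derivatives have zero average.

We apply \eqref{neg} with $f=\rho\theta_t$, and \eqref{L3} with $f=\rho\theta$. Using $H^1\subset L^6$, we find
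\begin{gather*}
\Big|\int u\cdot V_t\Big|+Q\Big|\int b\cdot H_t\Big|\lesssim\Gamma Q^{1/2}\mathcal D,\\
\Big|\int(u\cdot\nabla u)\cdot V\Big|+Q\Big|\int(b\cdot\nabla b)\cdot V\Big|\lesssim Q\mathcal D\|V\|_{L^3}\lesssim\Gamma Q^{5/8}\mathcal D,\\
Q\Big|\int(u\cdot\nabla b-b\cdot\nabla u)\cdot H\Big|\lesssim Q^{3/2}\mathcal D\|H\|_{L^3}\lesssim\Gamma Q^{5/8}\mathcal D .
\end{gather*}
By \eqref{ibp} and \eqref{Lam},
$$\int\partial_3u\cdot H=\int u_\h\cdot V_\h,\qquad\int\partial_3b\cdot V=-\int\nabla b:\nabla H .$$
In view of \eqref{D}, the averages of \eqref{wb} and \eqref{wu} therefore read
\begin{gather*}
Q\av{\int\nabla b:\nabla H}=Q\av{\int u_\h\cdot V_\h}+O(\Gamma rQ^{5/8}\zeta^{-1})\Nu,\\
\av{\int\nabla u:\nabla V+Q\int\nabla b:\nabla H}=R\av{\int\theta V_3}+O\big(\Gamma rQ^{5/8}(P^{-1}+\zeta^{-1})\big)\Nu .
\end{gather*}
Since $\mathfrak a(V,u)=\int\rho u_3\theta$, the first line is \eqref{red1}. Since $\int\theta V_3=\mathfrak a(S\theta,V)=\int\rho\theta(S\theta)_3$, the second line then gives \eqref{red2}.
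\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:allP}]
Let $m=2\sqrt r+2$, $\delta=1/(e^m-1)$ and $\rho=1/(z+\delta)$. Then $\int\rho=m$, $\|\rho\|^2\leqslant1/\delta$ and $\Gamma\lesssim e^{4\sqrt r}$. By the identity in \eqref{V3} and Hardy's inequality,
$$Q\|V_\h\|^2\leqslant\mathfrak a(V,V)=\int\rho\theta V_3\leqslant\|\nabla_\h\theta\|\,\Big\|\frac1z\int_0^zV_\h\,\dd z'\Big\|\leqslant2\|\nabla_\h\theta\|\|V_\h\| .$$
Hence $\|\nabla V\|^2+Q\|\nabla H\|^2=\mathfrak a(V,V)\leqslant4\|\nabla\theta\|^2/Q$. By \eqref{bal} and the Cauchy--Schwarz inequality, the first term on the right of \eqref{red1} is at most $2\sqrt r\,\Nu$. The second is at most $\Nu$ if the constant in the hypothesis is large. Now \eqref{flux} gives $\Nu\leqslant\|\rho\|\,\Nu^{1/2}$, that is, $\Nu\leqslant1/\delta\leqslant e^m$.
\end{proof}

\subsection{A weighted inequality}

For $s>0$ we put
$$q(z)=\arctan(sz),\qquad p(z)=\frac{q(z)}z=\int_0^1\frac{s\,\dd t}{1+s^2z^2t^2}.$$
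The integral formula shows that $p$ is smooth and that
\begin{equation}\label{pq}
p\geqslant q'=\frac s{1+s^2z^2},\qquad|p'|\leqslant sp .
\end{equation}
Moreover $q''=-2sz(q')^2$. We write $D_k=\partial_z^2-|k|^2$ and
$$\mathfrak a_k(W,\phi)=Q^{-1}\int_0^1D_kW\,\overline{D_k\phi}\,\dd z+\int_0^1W'\overline{\phi'}\,\dd z .$$

\begin{lem}\label{lem:hardy}
Let $Q\geqslant2s^2$. For every $k$ and every complex $W\in H^2\cap H_0^1(0,1)$,
$$\re\mathfrak a_k(W,pW)\geqslant\Big(1-\frac{2s^2}Q\Big)\,s\int_0^1(q')^2|W|^2\,\dd z .$$
\end{lem}

\begin{proof}
Write $W=zY$. Then $Y\in H^1(0,1)$, $Y(1)=0$ and $pW=qY$. We have
$$\re\big(W'\overline{(qY)'}\big)=zq|Y'|^2+q'|Y|^2+\tfrac12(q+zq')(|Y|^2)' .$$
We integrate the last term by parts. There are no boundary terms, because $q+zq'$ vanishes at $0$ and $Y$ vanishes at $1$. Since $-zq''/2=sz^2(q')^2$, the result is
$$\re\int_0^1W'\overline{(pW)'}\,\dd z=\int_0^1I\,\dd z,\qquad I:=z^2p|Y'|^2+s(q')^2|W|^2 .$$

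For the viscous part we use $2p'+zp''=q''$, which gives
$$D_k(pW)=pD_kW+q''Y+2zp'Y' .$$
Completing the square, we obtain
$$\re\big(D_kW\,\overline{D_k(pW)}\big)\geqslant-\frac{|q''Y+2zp'Y'|^2}{4p}\geqslant-\frac{(q'')^2|Y|^2}{2p}-\frac{2z^2(p')^2|Y'|^2}p .$$
By \eqref{pq} and $q'\leqslant s$, we have $(q'')^2/2p\leqslant2s^3z^2(q')^2$ and $(p')^2/p\leqslant s^2p$. So the last expression is at least $-2s^2I$. Thus $\re\mathfrak a_k(W,pW)\geqslant(1-2s^2/Q)\int_0^1I\,\dd z$, and the lemma follows.
\end{proof}

From now on we assume \eqref{hyp1} and take $s=\pi\mathcal N$. Then $G=\pi^{-1}q'(\min\{z,1-z\})$ and $s^2/Q\lesssim1/\log r$. We choose
\begin{equation}\label{rho}
\rho(z)=G(z)-\beta\big(p(z)+p(1-z)\big),\qquad\beta=\frac r{2\pi^2s(1-2s^2/Q)} .
\end{equation}

\begin{pro}\label{pro:spec}
For every $\theta\in H^1_0$ we have $\displaystyle 2R\int\rho\theta(S\theta)_3\leqslant\|\nabla_\h\theta\|^2$.
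\end{pro}

\begin{proof}
The mode $k=0$ does not contribute. For $k\neq0$ put
$$\vartheta=|k|\,\hat\theta(k,\cdot),\qquad W=R|k|^{-1}\,\widehat{(S\theta)}_3(k,\cdot).$$
By Parseval's identity it suffices to prove that $2\re\int_0^1\rho\vartheta\overline W\leqslant\int_0^1|\vartheta|^2$.

The vertical components of the poloidal fields of mode $k$ form the space $H_0^2(0,1)$ in the rigid case, and $H^2\cap H_0^1(0,1)$ in the stress-free case. For two such fields, with vertical components $\phi_1$ and $\phi_2$, the sesquilinear extension of $\mathfrak a$ equals
$$|k|^{-2}\int_0^1\big(\phi_1''\overline{\phi_2''}+(2|k|^2+Q)\phi_1'\overline{\phi_2'}+|k|^4\phi_1\overline{\phi_2}\big)\dd z=Q|k|^{-2}\mathfrak a_k(\phi_1,\phi_2).$$
So \eqref{S} says that $\mathfrak a_k(W,\phi)=r\int_0^1\vartheta\overline\phi$ for all $\phi$ in this space. In both cases $\phi=pW$ is admissible, and Lemma \ref{lem:hardy} gives
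$$2\beta\re\int_0^1p\,\vartheta\overline W\geqslant\pi^{-2}\int_0^1(q')^2|W|^2 .$$
The same holds with $p(1-z)$ and $q'(1-z)$ in place of $p$ and $q'$. Adding the two inequalities, we conclude that
$$2\re\int_0^1\rho\vartheta\overline W\leqslant2\re\int_0^1G\vartheta\overline W-\int_0^1G^2|W|^2\leqslant\int_0^1|\vartheta|^2 .\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{thm:up}}

The weight \eqref{rho} has $\Gamma\lesssim s^2$. By \eqref{hyp1}, the error in \eqref{red2} is therefore $O(r^{-1}\log^2r)\Nu=O(\omega)\Nu$. Combining \eqref{flux}, \eqref{red2} and Proposition \ref{pro:spec}, we get
$$(2m-C\omega)\Nu\leqslant\av{\|\nabla_\h T\|^2}-2\av{\int\rho\,\partial_3T}.$$
By \eqref{bal}, $\av{\|\nabla_\h T\|^2}=\Nu-\av{\|\partial_3T\|^2}$. Hence
\begin{equation}\label{key}
(2m-1-C\omega)\Nu+\av{\|\partial_3T+\rho\|^2}\leqslant\|\rho\|^2 .
\end{equation}

It remains to compute $m$ and $\|\rho\|$. Since $s=(2/\pi)r\log r$,
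\begin{gather*}
\beta=\frac{1+O(\omega)}{4\pi\log r},\qquad\int G=\frac2\pi\arctan\frac s2=1+O(s^{-1}),\\
\int p=\int_0^s\frac{\arctan y}y\,\dd y=\frac\pi2\log s+O(1)=\frac\pi2(1+O(\omega))\log r .
\end{gather*}
So $m=\int G-2\beta\int p=3/4+O(\omega)$. Furthermore,
$$\|G\|^2\leqslant\frac2{\pi^2}\int_0^\infty\frac{s^2\,\dd z}{(1+s^2z^2)^2}=\frac s{2\pi}=\frac{\mathcal N}2,\qquad\|\rho-G\|\lesssim\beta\sqrt s\lesssim\frac{\sqrt{\mathcal N}}{\log r}.$$
Multiplying \eqref{key} by $2$, we arrive at
$$(1-C\omega)\Nu+2\av{\|\partial_3T+\rho\|^2}\leqslant(1+C\omega)\mathcal N .$$
Since $\|\partial_3T+G\|^2\leqslant2\|\partial_3T+\rho\|^2+2\|\rho-G\|^2$, this implies \eqref{up} for large $r$. \hfill$\Box$

\section{Proof for the existence of steady rolls}\label{s4}

This section proves Theorem \ref{thm:low} in four subsections. We assume \eqref{hyp2}, with $r_0$ large.

\subsection{The rescaled problem}

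Choose $k\in\mathbb N/L_1$ with $Q^{1/4}\leqslant k\leqslant2Q^{1/4}$, and put
$$\varepsilon=1/k\leqslant\varkappa,\qquad\mu=k^4/Q\in[1,16],\qquad X=kx_1 .$$
All functions in this section are real, depend on $(X,z)$ only, and are $2\pi$-periodic in $X$. A bar now denotes the average in $X$, and $[f]=(\overline{f^2})^{1/2}$, which is a function of $z$. We write
$$D=\partial_X^2+\varepsilon^2\partial_z^2,\qquad\{f_1,f_2\}=\partial_Xf_1\,\partial_zf_2-\partial_zf_1\,\partial_Xf_2 .$$

Let $\mathcal X$ be the space of $\psi\in H^2$ that are odd in $X$ and vanish on the plates. In the rigid case we also require $\psi_z=0$ on the plates. It is a Hilbert space with the scalar product
$$(\psi,\phi)_*=\mu\int D\psi\,D\phi+\int\psi_z\phi_z .$$
Let $\mathcal Y$ be the space of $a\in H^2$ that are odd in $X$ and satisfy $a_z=0$ on the plates. On both spaces,
\begin{equation}\label{Df}
\|Df\|^2=\|f_{XX}\|^2+2\varepsilon^2\|f_{Xz}\|^2+\varepsilon^4\|f_{zz}\|^2 .
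\end{equation}

We look for a solution of the form
\begin{equation}\label{ans}
u=(-\psi_z,0,k\psi_X),\qquad b=(-\varepsilon^2a_z,0,\varepsilon a_X).
\end{equation}

\begin{lem}\label{lem:resc}
Let $\psi\in\mathcal X$, $a\in\mathcal Y$ and $T\in1-z+H_0^1$, with $T$ even in $X$. Suppose that
\begin{align}
&Da=-\psi_z+\varepsilon\zeta^{-1}\{\psi,a\},\label{ea}\\
&DT=\varepsilon\{\psi,T\},\label{eT}\\
&(\psi,\phi)_*=\frac r\varepsilon\int T\phi_X+E(\psi,\phi)\qquad\text{for all }\phi\in\mathcal X,\label{epsi}
\end{align}
where
$$E(\psi,\phi)=\frac{\varepsilon\mu}P\int D\psi\,\{\phi,\psi\}+\frac\varepsilon\zeta\int\big(\{\psi,a\}\phi_z-Da\,\{\phi,a\}\big).$$
Then \eqref{ans} and $\theta=T-1+z$ form a steady weak solution of the MB problem.
\end{lem}

\begin{proof}
We have $\Delta=k^2D$ and $u\cdot\nabla=k\{\psi,\cdot\}$. So \eqref{eT} is the heat equation, and $0\leqslant T\leqslant1$ by the maximum principle. Equation \eqref{ea} is Ohm's law $\curl b=u\times(e_3+b/\zeta)$. Multiplying it by $\curl c$ gives \eqref{wb}.

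Up to gradients, the inertial and Lorentz terms are
$$u\cdot\nabla u=-\Delta\psi\,\nabla\psi,\qquad\partial_3b+\zeta^{-1}b\cdot\nabla b=-Da\,\nabla(x_1+\varepsilon^2a/\zeta).$$
For $v=(-\phi_z,0,k\phi_X)$ with $\phi\in\mathcal X$, we have $\int\nabla u:\nabla v=k^4\int D\psi\,D\phi$. Hence \eqref{wu}, divided by $Q$, reads
$$\mu\int D\psi\,D\phi-\frac{\varepsilon\mu}P\int D\psi\,\{\phi,\psi\}=\int Da\Big(\phi_z-\frac\varepsilon\zeta\{\phi,a\}\Big)+\frac r\varepsilon\int T\phi_X .$$
By \eqref{ea}, this is \eqref{epsi}.

Consider the compact group generated by the translations in $x_2$, the translation by $2\pi/k$ in $x_1$, and the reflections in $x_1$ and in $x_2$. The fields $v$ above are exactly its invariant elements in $\mathcal V$. The difference of the two sides of \eqref{wu} is an invariant linear functional of $v$. Averaging over the group, we see that it vanishes on all of $\mathcal V$. Finally, the choice $(v,c)=(u,Qb)$ gives \eqref{en} with equality.
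\end{proof}

\subsection{Estimates for the magnetic field and the temperature}

\begin{lem}\label{lem:a}
There is a constant $c_0>0$ such that, if $\psi\in\mathcal X$ and $\|\psi\|_*\leqslant c_0\zeta$, then \eqref{ea} has a unique solution $a\in\mathcal Y$. It satisfies $\|Da\|\leqslant2\|\psi\|_*$, and
\begin{equation}\label{E}
|E(\psi,\phi)|\lesssim\varkappa\|\psi\|_*^2\|\phi\|_* .
\end{equation}
\end{lem}

\begin{proof}
A function with zero mean in $X$ satisfies $\sup_Xf^2\lesssim[f][f_X]\leqslant[f_X]^2$. Also $\partial_z[\psi_X]^2=-2\overline{\psi_{XX}\psi_z}$, and $\psi_X=0$ at $z=0$. With \eqref{Df} we obtain
\begin{equation}\label{emb}
\|\psi\|_{L^\infty}+\sup_z[\psi_X]\lesssim\|\psi\|_*,\qquad\varepsilon^2\int_0^1\sup_X\psi_z^2\,\dd z\lesssim\varepsilon\|\psi\|_*^2 .
\end{equation}
Likewise, for $a\in\mathcal Y$,
$$\sup_z[a_X]^2\lesssim\|a_X\|^2+\|a_X\|\|a_{Xz}\|\lesssim\frac{\|Da\|^2}\varepsilon,\qquad\varepsilon^2\int_0^1\sup_Xa_z^2\,\dd z\lesssim\|Da\|^2 .$$
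In each bracket we estimate the $X$-derivative in $L^\infty_zL^2_X$ and the $z$-derivative in $L^2_zL^\infty_X$. This gives
$$\varepsilon\|\{\phi,\psi\}\|\lesssim\varepsilon^{1/2}\|\phi\|_*\|\psi\|_*,\qquad\varepsilon\|\{\psi,a\}\|\lesssim\|\psi\|_*\|Da\| .$$
The operator $D$ maps $\mathcal Y$ bijectively onto the odd functions in $L^2$. So \eqref{ea} is solved by a Neumann series when $c_0$ is small, and $\|Da\|\leqslant2\|\psi_z\|$. The same two estimates give $|E|\lesssim(\varepsilon^{1/2}P^{-1}+\zeta^{-1})\|\psi\|_*^2\|\phi\|_*$, which implies \eqref{E}.
\end{proof}

For $\psi\in\mathcal X$ the advection term in \eqref{eT} is skew-symmetric on $H_0^1$. So \eqref{eT} has a unique solution $T\in1-z+H^1_0$, which is even by uniqueness. Let $\Psi$ be the primitive of $\psi$ in $X$ with $\overline\Psi=0$, and put
$$N(\psi)=\Big(\int_0^1\frac{\dd z}{1+[\psi]^2}\Big)^{-1},\quad\tau=\frac{N(\psi)}{1+[\psi]^2},\quad\vartheta=-\tau\Psi,\quad F(\psi)=\frac\psi{1+[\psi]^2}.$$
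Since $\int\tau=1$, the formula
$$T=1-\int_0^z\tau\,\dd z'+\varepsilon\vartheta+\tilde T$$
defines a remainder $\tilde T=\tilde T(\psi)\in H_0^1$.

\begin{lem}\label{lem:T}
Let $K=1+\|\psi\|_*$. Then $\|\tilde T_X\|\lesssim\varepsilon^2K^5$, and
\begin{align}
\frac1\varepsilon\int T\phi_X&=N(\psi)\int F(\psi)\phi-\frac1\varepsilon\int\tilde T_X\phi,\label{buoy}\\
1+\int u_3\theta&=N(\psi)+O(\varepsilon K^6).\label{nu}
\end{align}
\end{lem}

\begin{proof}
We have $\vartheta_X=-\tau\psi$ and $\vartheta_{XX}=-\tau\psi_X$. So the terms of order $\varepsilon$ in \eqref{eT} cancel, and
\begin{equation}\label{rem}
\varepsilon\{\psi,\tilde T\}-D\tilde T=-\varepsilon^2(\{\psi,\vartheta\}+\tau')+\varepsilon^3\vartheta_{zz}.
\end{equation}
Moreover $\overline{\psi_X\vartheta}=\tau[\psi]^2=N(\psi)-\tau$. Hence $\overline{\{\psi,\vartheta\}}=(\overline{\psi_X\vartheta})'=-\tau'$, so the expression in parentheses in \eqref{rem} has zero mean in $X$. Testing \eqref{rem} with $\tilde T$, and using Poincar\'e's inequality in $X$, we get
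$$\|\tilde T_X\|^2+\varepsilon^2\|\tilde T_z\|^2\leqslant\varepsilon^2\|\{\psi,\vartheta\}\|\|\tilde T_X\|+\varepsilon^3\|\vartheta_z\|\|\tilde T_z\| .$$
By \eqref{emb}, $\tau\leqslant N(\psi)\lesssim K^2$ and $|\tau'|\lesssim K^2[\psi_z]$. Therefore $|\vartheta_X|\lesssim K^3$ and $|\vartheta_z|\lesssim K^3[\psi_z]$. It follows that $\|\{\psi,\vartheta\}\|+\|\vartheta_z\|\lesssim K^5$, which proves the bound on $\tilde T_X$.

Identity \eqref{buoy} is an integration by parts in $X$. Taking $\phi=\psi$ in it gives \eqref{nu}, because $N(\psi)\int F(\psi)\psi=N(\psi)-1$.
\end{proof}

\subsection{The limit profile}

Suppose we drop the small terms in \eqref{epsi} and \eqref{buoy}, and set $\psi=\sqrt2\,W(z)\sin X$ and $\lambda=rN(\psi)$. We are then led to the equation of \cite{Mat,JKT}:
\begin{equation}\label{ode}
-W''+\mu W=\frac{\lambda W}{1+W^2},\qquad W>0\ \text{in }(0,1),\qquad W(0)=W(1)=0 .
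\end{equation}
We regard $\lambda$ as a free large parameter.

\begin{lem}\label{lem:ode}
For large $\lambda$, problem \eqref{ode} has a unique solution $W$, and it depends continuously on $\lambda$ in $C^2[0,1]$. It is concave and symmetric about $z=1/2$. Its maximum $W_{\rm m}$ satisfies $\lambda/26\leqslant1+W_{\rm m}^2\leqslant\lambda$. Moreover $\|W\|_{H^1}^2\leqslant\lambda$, $\|W\|_{C^2}\lesssim\lambda$, and
\begin{equation}\label{Nl}
N_\lambda:=\Big(\int_0^1\frac{\dd z}{1+W^2}\Big)^{-1}=\frac{\sqrt{\lambda\log\lambda}}\pi\left(1+O\Big(\frac{\log\log\lambda}{\log\lambda}\Big)\right).
\end{equation}
\end{lem}

\begin{proof}
We use the following case of the theorem of Brezis and Oswald \cite{BO}. Let $f$ be continuous on $[0,\infty)$, and let $f(W)/W$ decrease strictly from a finite limit above $\pi^2$ at $W=0$ to a finite limit below $\pi^2$ at infinity. Then $-W''=f(W)$ has exactly one positive solution with $W(0)=W(1)=0$. This applies when $\lambda>\mu+\pi^2$, and uniqueness gives the symmetry.

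At the maximum $W''\leqslant0$, so $\lambda/(1+W_{\rm m}^2)\geqslant\mu\geqslant1$. Then \eqref{ode} shows that $W''\leqslant0$ everywhere, whence
\begin{equation}\label{conc}
W\geqslant2W_{\rm m}\min\{z,1-z\}.
\end{equation}
Testing \eqref{ode} with $\sin\pi z$ gives $\lambda/(1+W_{\rm m}^2)\leqslant\mu+\pi^2\leqslant26$. Testing it with $W$ gives the $H^1$ bound, and the equation itself gives the $C^2$ bound. Continuity in $\lambda$ follows from compactness, \eqref{conc} and uniqueness.

Let $\ell=\log\lambda$. The first integral of \eqref{ode} is
$$(W')^2=\lambda\log\frac{1+W_{\rm m}^2}{1+W^2}-\mu(W_{\rm m}^2-W^2)=\lambda\big(\ell-\log(1+W^2)+O(1)\big).$$
On the part of $(0,1/2)$ where $W\leqslant\ell^2$, we thus have $W'=\sqrt{\lambda\ell}\,(1+O(\ell^{-1}\log\ell))$. This part contributes
$$\int_0^{\ell^2}\frac{\dd W}{(1+W^2)W'}=\frac\pi{2\sqrt{\lambda\ell}}\Big(1+O\Big(\frac{\log\ell}\ell\Big)\Big)$$
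to $1/N_\lambda$. By \eqref{conc}, the rest of $(0,1/2)$ contributes at most
$$\int_0^\infty\frac{\dd z}{\max\{\ell^2,2W_{\rm m}z\}^2}=\frac1{W_{\rm m}\ell^2}\lesssim\frac{\ell^{-3/2}}{\sqrt{\lambda\ell}} .$$
Now \eqref{Nl} follows by symmetry.
\end{proof}

Let $\psi^0=\sqrt2\,W\sin X$, so that $[\psi^0]=W$. At each height, $F$ is a smooth map of the Hilbert space $L^2_X$ into itself, with bounded first and second derivatives. The linearization at $\psi^0$ is the symmetric form
\begin{align*}
\mathfrak b_\lambda(\xi,\phi)&=(\xi,\phi)_*-\lambda\int\big(F'(\psi^0)\xi\big)\phi\\
&=(\xi,\phi)_*-\lambda\int\frac{\xi\phi}{1+W^2}+2\lambda\int_0^1\frac{\overline{\psi^0\xi}\ \overline{\psi^0\phi}}{(1+W^2)^2}\,\dd z .
\end{align*}

\begin{lem}\label{lem:coer}
For large $\lambda$ and all $\xi\in\mathcal X$ we have $\|\xi\|_*^2\lesssim\lambda\,\mathfrak b_\lambda(\xi,\xi)$.
\end{lem}

\begin{proof}
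Write $\xi=\sqrt2\sum_{n\geqslant1}\xi_n(z)\sin nX$. By \eqref{ode} and an integration by parts,
$$\int_0^1\Big((\xi_n')^2+\mu\xi_n^2-\frac{\lambda\xi_n^2}{1+W^2}\Big)\dd z=\int_0^1W^2\big((\xi_n/W)'\big)^2\dd z .$$
By \eqref{Df}, $\|D\xi\|^2\geqslant\sum n^4\|\xi_n\|^2$. By \eqref{conc}, $W\geqslant W_{\rm m}/2\geqslant1$ on $J=[1/4,3/4]$. Hence, with $Y=\xi_1/W$,
$$\mathfrak b_\lambda(\xi,\xi)\geqslant\|WY'\|^2+\frac\lambda2\int_JY^2\,\dd z+15\sum_{n\geqslant2}\|\xi_n\|^2 .$$
Since $W$ increases towards $z=1/2$, we have $W(z)|Y(z)-Y(1/2)|\leqslant\|WY'\|$ for all $z$. Using this first on $J$, and then on $(0,1)$, we get
$$W_{\rm m}^2Y(1/2)^2\lesssim\|WY'\|^2+\lambda\int_JY^2\,\dd z,\qquad\|\xi_1\|^2\lesssim\|WY'\|^2+W_{\rm m}^2Y(1/2)^2 .$$
Therefore $\|\xi\|^2\lesssim\mathfrak b_\lambda(\xi,\xi)$. The lemma follows, because $\|\xi\|_*^2\leqslant\mathfrak b_\lambda(\xi,\xi)+\lambda\|\xi\|^2$.
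\end{proof}

The function $\psi^0$ violates the no-slip condition. We correct it in layers of thickness $\varepsilon^2$, which is the Hartmann scale. Fix a smooth $\chi$ on $[0,\infty)$, supported in $[0,1/2)$, with $\chi(0)=0$ and $\chi'(0)=1$. Put
$$W_\varepsilon=W-\varepsilon^2W'(0)\big(\chi(z/\varepsilon^2)+\chi((1-z)/\varepsilon^2)\big),\qquad\psi_\lambda=\sqrt2\,W_\varepsilon\sin X .$$
Then $\psi_\lambda\in\mathcal X$ for both kinds of plates, and
\begin{equation}\label{We}
\|W_\varepsilon-W\|_{H^1}+\varepsilon^2\|W_\varepsilon''\|\lesssim\lambda\varepsilon .
\end{equation}
In particular $D\psi_\lambda=-\psi_\lambda+\eta$ with $\|\eta\|\lesssim\lambda\varepsilon$. For $\phi\in\mathcal X$ we have $\int\psi_\lambda D\phi=\int\phi D\psi_\lambda$, and so
$$\int D\psi_\lambda D\phi=\int\psi_\lambda\phi+\int\eta(D\phi-\phi).$$
Combining this with \eqref{ode} and \eqref{We}, we obtain
\begin{equation}\label{res}
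\Big|(\psi_\lambda,\phi)_*-\lambda\int F(\psi^0)\phi\Big|\lesssim\lambda\varepsilon\|\phi\|_*,\qquad\|\psi_\lambda\|_*\lesssim\sqrt\lambda+\lambda\varepsilon .
\end{equation}

\subsection{Construction of the solution}

Let
$$\mathcal K=\{(\xi,\lambda)\in\mathcal X\times\mathbb R:\ \|\xi\|_*\leqslant r^{-7},\ r^2\leqslant\lambda\leqslant r^3\}.$$
For $(\xi,\lambda)\in\mathcal K$ we put $\psi=\psi_\lambda+\xi$. By \eqref{res} and \eqref{hyp2}, $K=1+\|\psi\|_*\lesssim\sqrt\lambda$. In particular Lemma \ref{lem:a} applies. By Lemma \ref{lem:coer} there is a unique $\xi^\sharp\in\mathcal X$ such that, for all $\phi\in\mathcal X$,
\begin{equation}\label{map}
\mathfrak b_\lambda(\xi^\sharp,\phi)=\mathfrak b_\lambda(\xi,\phi)-(\psi,\phi)_*+\lambda\int F(\psi)\phi-\frac r\varepsilon\int\tilde T_X\phi+E(\psi,\phi).
\end{equation}
We let $\lambda^\sharp$ be the point of $[r^2,r^3]$ nearest to $rN(\psi)$. The rest of the proof has three steps.

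(1) \emph{The map $(\xi,\lambda)\mapsto(\xi^\sharp,\lambda^\sharp)$ sends $\mathcal K$ into itself.}
The first three terms on the right of \eqref{map} add up to
$$-\Big((\psi_\lambda,\phi)_*-\lambda\int F(\psi^0)\phi\Big)+\lambda\int\big(F(\psi)-F(\psi^0)-F'(\psi^0)\xi\big)\phi .$$
By Taylor's formula,
$$[F(\psi)-F(\psi^0)-F'(\psi^0)\xi]\lesssim|W_\varepsilon-W|+[\xi]^2 .$$
So, by \eqref{emb}, \eqref{We} and \eqref{res}, these terms are $O(\lambda^2\varepsilon+\lambda\|\xi\|_*^2)\|\phi\|_*$. By Lemmas \ref{lem:T} and \ref{lem:a}, the last two terms of \eqref{map} are $O(r\varepsilon\lambda^{5/2}+\varkappa\lambda)\|\phi\|_*$. We take $\phi=\xi^\sharp$ and use Lemma \ref{lem:coer}. Since $r\leqslant\sqrt\lambda$ and $\varepsilon\leqslant\varkappa$, we find
$$\|\xi^\sharp\|_*\lesssim\lambda^4\varkappa+\lambda^2\|\xi\|_*^2\lesssim r^{12}r^{-20}+r^6r^{-14}\lesssim r^{-8}.$$
Thus $\|\xi^\sharp\|_*\leqslant r^{-7}$ for large $r$.

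(2) \emph{Existence of a fixed point.}
In the weak topology, $\mathcal K$ is convex, compact and metrizable. Let $(\xi_n,\lambda_n)$ converge weakly to $(\xi,\lambda)$ in $\mathcal K$; the physical parameters are fixed here. Then $\psi_n\to\psi$ weakly in $H^2$, hence strongly in $W^{1,4}$ and uniformly. So $N(\psi_n)\to N(\psi)$.

The corresponding $a_n$ are bounded in $H^2$, and the $T_n$ are bounded in $H^1$. Their weak limit points solve \eqref{ea} and \eqref{eT}. By uniqueness they converge weakly to $a$ and $T$, and $a_n\to a$ in $W^{1,4}$. Therefore the right side of \eqref{map} converges for each $\phi$. Also $\mathfrak b_{\lambda_n}\to\mathfrak b_\lambda$ in norm. It follows that $\xi_n^\sharp\to\xi^\sharp$ weakly and $\lambda_n^\sharp\to\lambda^\sharp$. The Schauder--Tychonoff theorem now gives a fixed point $(\xi,\lambda)\in\mathcal K$.

(3) \emph{The fixed point is the required solution.}
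Since $y\mapsto1/(1+y^2)$ is Lipschitz,
$$|1/N(\psi)-1/N_\lambda|\lesssim\lambda\varepsilon+\|\xi\|_*\lesssim r^{-7}.$$
Also $N_\lambda\lesssim r^2$. Hence \eqref{Nl} gives
\begin{equation}\label{fin}
N(\psi)=\pi^{-1}\sqrt{\lambda\log\lambda}\,(1+O(\omega)).
\end{equation}
If $\lambda=r^2$, then $rN(\psi)>r^2$ by \eqref{fin}, and so $\lambda^\sharp>\lambda$. If $\lambda=r^3$, then $rN(\psi)<r^3$, and so $\lambda^\sharp<\lambda$. Thus the fixed point has $r^2<\lambda<r^3$, which forces $\lambda=rN(\psi)$. With this value and $\xi^\sharp=\xi$, identities \eqref{map} and \eqref{buoy} reduce to \eqref{epsi}. By Lemma \ref{lem:resc} we have a steady weak solution of the MB problem.

Finally, inserting $\lambda=rN(\psi)$ into \eqref{fin} gives
$$N(\psi)=\pi^{-2}r\log\lambda\,(1+O(\omega)).$$
Since $2\log r\leqslant\log\lambda\leqslant3\log r$, the number $\lambda$ is comparable to $r^2\log r$. Therefore $\log\lambda=2\log r+O(\log\log r)$, and $N(\psi)=(1+O(\omega))\mathcal N$. By \eqref{nu}, $\Nu=N(\psi)+O(\varepsilon\lambda^3)=(1+O(\omega))\mathcal N$. This proves Theorem \ref{thm:low}. \hfill$\Box$

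\begin{thebibliography}{99}\small
\bibitem{AC} T. AlRefae, M.A. Calkins, Boundary layers in quasi-static magnetoconvection with a vertical field and their implications for heat transport, arXiv:2508.08623.
\bibitem{BZ} S.H. Bader, X. Zhu, Scaling relations in quasi-static magnetoconvection with a strong vertical magnetic field, arXiv:2310.08000.
\bibitem{BDB} J.K. Bhattacharjee, A. Das, K. Banerjee, Turbulent Rayleigh--B\'enard convection in a conducting fluid in a strong magnetic field, Phys. Rev. A 43 (1991) 1097.
\bibitem{BO} H. Brezis, L. Oswald, Remarks on sublinear elliptic equations, Nonlinear Anal. 10 (1986) 55--64.
\bibitem{Ch} S. Chandrasekhar, Hydrodynamic and Hydromagnetic Stability, Clarendon Press, Oxford, 1961.
\bibitem{CNO} A. Choffrut, C. Nobili, F. Otto, Upper bounds on Nusselt number at finite Prandtl number, J. Differential Equations 260 (2016) 3860--3880.
\bibitem{CCS} S. Cioni, S. Chaumat, J. Sommeria, Effect of a vertical magnetic field on turbulent Rayleigh--B\'enard convection, Phys. Rev. E 62 (2000) R4520.
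\bibitem{DJLW} Z. Ding, X. Jin, H. Li, B. Wen, Rigorous $\mathrm{Ra}^{2/5}$ bound on heat transport in stress-free Rayleigh--B\'enard convection, arXiv:2612.03184.
\bibitem{DC} C.R. Doering, P. Constantin, Variational bounds on energy dissipation in incompressible flows. III. Convection, Phys. Rev. E 53 (1996) 5957--5981.
\bibitem{DOR} C.R. Doering, F. Otto, M.G. Reznikoff, Bounds on vertical heat transport for infinite-Prandtl-number Rayleigh--B\'enard convection, J. Fluid Mech. 560 (2006) 229--241.
\bibitem{Ga} G.P. Galdi, Nonlinear stability of the magnetic B\'enard problem via a generalized energy method, Arch. Rational Mech. Anal. 87 (1985) 167--186.
\bibitem{Ho} L.N. Howard, Heat transport by turbulent convection, J. Fluid Mech. 17 (1963) 405--432.
\bibitem{JJ} F. Jiang, S. Jiang, On the inhibition of thermal convection by a magnetic field under zero resistivity, arXiv:1903.09984.
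\bibitem{JKT} K. Julien, E. Knobloch, S. Tobias, Strongly nonlinear magnetoconvection in three dimensions, Physica D 128 (1999) 105--129.
\bibitem{Ma} W.V.R. Malkus, The heat transport and spectrum of thermal turbulence, Proc. R. Soc. Lond. A 225 (1954) 196--212.
\bibitem{Mat} P.C. Matthews, Asymptotic solutions for nonlinear magnetoconvection, J. Fluid Mech. 387 (1999) 397--409.
\bibitem{Na} Y. Nakagawa, An experiment on the inhibition of thermal convection by a magnetic field, Nature 175 (1955) 417--419.
\bibitem{OS} F. Otto, C. Seis, Rayleigh--B\'enard convection: improved bounds on the Nusselt number, J. Math. Phys. 52 (2011) 083702.
\bibitem{ST} M. Sermange, R. Temam, Some mathematical questions related to the MHD equations, Comm. Pure Appl. Math. 36 (1983) 635--664.
\bibitem{Th} W.B. Thompson, Thermal convection in a magnetic field, Phil. Mag. 42 (1951) 1417--1432.
\bibitem{TGD} I. Tobasco, D. Goluskin, C.R. Doering, Optimal bounds and extremal trajectories for time averages in nonlinear dynamical systems, Phys. Lett. A 382 (2018) 382--386.
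\bibitem{Wa} X. Wang, Bound on vertical heat transport at large Prandtl number, Physica D 237 (2008) 854--858.
\bibitem{WGD} B. Wen, D. Goluskin, C.R. Doering, Steady Rayleigh--B\'enard convection between no-slip boundaries, J. Fluid Mech. 933 (2022) R4.
\bibitem{Yan} M. Yan, M.A. Calkins, S. Maffei, et al., Heat transfer and flow regimes in quasi-static magnetoconvection with a vertical magnetic field, J. Fluid Mech. 877 (2019) 1186--1206.
\end{thebibliography}
\end{document}
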